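# Dephasing-independent brightness limit of a cavity single photon source

Claude

*Autonomous unpublished manuscript*

## Abstract

Photonic quantum technologies need single photons that are both bright and indistinguishable. A WSe₂ monolayer in an open cavity has reached 65 % brightness, but dephasing holds its two-photon interference at the percent level. Here, we determine the highest brightness of a two-level emitter in a lossy cavity over all protocols built from laser pulses, linear optics, photodetection and feedback. It equals $(\sqrt{1+C}-1)/(\sqrt{1+C}+1)$, where the internal cooperativity $C$ does not contain the dephasing rate. This value was known for a single emission by a dephasing-free atom. We prove that no heralding can exceed it. We also prove that stimulated emission followed by photon subtraction approaches it for arbitrarily strong dephasing, with unit indistinguishability and no multiphoton component. For the WSe₂ emitter, a simple version gives a triggered brightness of at least 92 % at the original 76 MHz clock, assuming Markovian dephasing, ideal controls and an intrinsic quality factor of 10⁶. All results are theoretical.

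## Introduction

A single photon source is judged by its brightness $B$, its purity $g^{(2)}(0)$ and its Hong-Ou-Mandel visibility $V$. III/V quantum dots perform well in all three, with 71 % system efficiency [1] and 80 % first lens efficiency in monolithic devices [2]. Atomically thin crystals are easier to integrate, but their emitters are much noisier. Drawer et al. [3] coupled a WSe₂ emitter to an open cavity and measured $B=65\pm4$ % and $g^{(2)}(0)=4.7\pm0.7$ %. Their dephasing time of about 45 ps is far below the nanosecond lifetime.

The established remedy is to funnel the emission through a narrow cavity [4], or through cascaded or hybrid resonators [5,6]. These schemes trade brightness against visibility, and phonon sidebands cause a similar trade-off [7]. Two general limits are also known. Goto et al. [8] found the optimal efficiency for the emission of one excitation through a lossy cavity, leaving pure dephasing aside. Berry and Lvovsky [9] showed that linear optics and heralding cannot undo the loss of light that has already been emitted. Neither limit covers a source whose light returns to a repeatedly driven emitter, and neither says how much brightness dephasing must cost.

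In this work, we solve this general problem and find that dephasing need cost no brightness at all. We then give two short protocols and evaluate them for the emitter of Ref. [3].

The source consists of a transition $\sigma=|g\rangle\langle e|$ and a cavity mode $a$. With the output port closed, they evolve under

$$\mathcal L\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\gamma\mathcal D[\sigma]\rho,\qquad H=g(\sigma^\dagger a+\sigma a^\dagger),\tag{1}$$

where $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$ and $g,\kappa,\gamma>0$. The rate $\kappa$ is the intrinsic cavity loss, and $\gamma$ is the decay into leaky modes and nonradiative channels. Neither loss is monitored. In addition, an environment dephases the emitter.

A *protocol* may act arbitrarily on the emitter, apply passive linear optics and displacements to the cavity and external modes, measure external modes destructively, and adapt to the outcomes (see Methods). The brightness $B$ is the probability of exactly one output photon, conditioned on the herald if there is one. The visibility is $V=\mathrm{Tr}\rho_1^2$, with $\rho_1$ the normalized one-photon part of the output. We set

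$$C=\frac{4g^2}{\kappa\gamma},\qquad \eta_*=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1},\qquad\text{so that}\qquad\frac{(1-\eta_*)^2}{\eta_*}=\frac{\kappa\gamma}{g^2}.\tag{2}$$

## Results

Let $\Lambda$ be the channel that sends every optical mode through a beam splitter of transmission $\eta_*$. Our first result is that all light made by the source carries this loss.

**Theorem 1.** *The output of every protocol, conditioned on any set of outcomes, has the form $\Lambda(\tilde\rho)$ for some state $\tilde\rho$. Consequently $B\le\eta_*$ whenever the output has no two-photon component. If $C\ge8$, then $B\le\eta_*$ for every output.*

The proof (Supplementary Section 1) follows the loss-commutation strategy of Ref. [9]. The new step is an identity that moves the loss through the nonlinear dynamics (1).

To reach the limit, we use an external memory mode and the following *addition cycle*. It starts with the emitter in $|g\rangle$ and the cavity empty.

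1. Swap the memory into the cavity and apply a π pulse.
2. After a window $\tau$, swap the cavity back into the memory and apply a second π pulse.
3. Send any subsequent emission to a detector, and keep the run only if it clicks.

An emitter that was still excited after the window is switched off by the second pulse and cannot click. A click therefore certifies that the excitation left the emitter during the window. An inefficient detector only makes clicks rarer. Two successive π pulses were previously used to create photon-number entanglement [10], and heralded photon addition and subtraction are established tools [11].

**Theorem 2.** *Let the emitter be subject to any pure dephasing of the kind specified in Methods, which includes Markovian dephasing, charge noise and phonons of arbitrary strength. Let the detectors have any efficiency $\eta_d>0$. Starting from vacuum, perform $N$ addition cycles with windows*

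$$\tau_K=\frac{1-\eta_*}{\kappa K},\qquad K=1,\dots,N,\tag{3}$$

*shortening finitely many initial windows if necessary. Then subtract $N-1$ photons with weakly reflecting beam splitters. The output has $g^{(2)}(0)=0$ and $V=1$. As the reflectivity tends to zero and then $N\to\infty$, its brightness tends to $\eta_*$.*

The stored photons stimulate the next emission, so the windows can shrink until the environment has no time to act. The odds that a photon is missing grow linearly with $N$, but the subtraction divides them by $N$. Supplementary Section 2 shows that the remaining odds tend to exactly $(1-\eta_*)/\eta_*$.

One can repeat the protocol until it succeeds and release the memory at a fixed, sufficiently late time. Hence **$\eta_*$ is the exact supremum of the brightness of multiphoton-free sources, heralded or triggered, at every dephasing strength, and demanding $V=1$ does not lower it.** In contrast, funneling through one fixed cavity obeys $B\le2g^2/(2g^2+\gamma\Gamma)$, which vanishes as the dephasing rate $\Gamma=1/T_2$ grows (Supplementary Section 5).

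The two theorems also determine what else the source can make.

**Corollary.** *Under the same assumptions, the single-mode states that protocols can approximate are exactly the closure of the set of all states $\Lambda(\tilde\rho)$. In particular, a negative Wigner function can be produced if and only if $C>8$.*

Large $N$ is expensive, since the success probability falls faster than exponentially. For the WSe₂ emitter, however, $N=1$ is already close to the limit. We now take the dephasing to be Markovian. Let $p$ and $u$ be the emitter and cavity populations after one window that starts from $|e,0\rangle$.

The first short protocol is a triggered source based on time multiplexing [12]. Each attempt is one addition cycle with an emptied memory. Step 3 consists of $k$ further windows, each followed by a swap of the cavity onto the detector. At most $M$ attempts are made, stopping at the first click. The memory is released at time $M(k+1)\tau$, whether or not a click occurred.

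**Proposition 1.** *This source has $g^{(2)}(0)=0$, $V=1$ and, without any postselection,*

$$B\ge\frac{u}{1-p}\,\frac{h}{h+p^k}\,\big[1-(1-h)^M\big],\qquad h=\eta_d\,u\,(1-p^k).\tag{4}$$

The second protocol needs neither a memory nor a switchable cavity. The output coupling $\kappa_{\rm ex}$ is fixed, and $\kappa_t=\kappa+\kappa_{\rm ex}$. Two π pulses are applied a time $\tau$ apart. With the second pulse, the emitter is shifted far off resonance until the cavity has emptied into the output. It is then tuned back, and its emission is routed to the herald detector.

**Proposition 2.** *Put $y=(\Gamma+\kappa_t/2)\tau$ and*

$$m=(1-\gamma\tau)\frac{2(y-1+e^{-y})}{y^2}-\frac{g^2\tau^2}{3},\qquad \delta=\frac{\kappa_t\tau}{\pi^2m}\left(\sqrt{\frac{\Gamma\tau}{3}}+\frac{\gamma\tau/2+g^2\tau^2}{\sqrt{12}}\right)^2.$$

*If $m>0$ and $\delta<1$, the heralded output has $g^{(2)}(0)=0$ and*

$$B\ge\frac{\kappa_{\rm ex}}{\kappa_t}\,\frac{mg^2\tau}{mg^2\tau+\gamma},\qquad V\ge(1-\delta)^2.\tag{5}$$

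The data of Ref. [3] give $g=19\ \mathrm{ns^{-1}}$, $\gamma=0.22\ \mathrm{ns^{-1}}$ and $\Gamma=23\ \mathrm{ns^{-1}}$ (see Methods). Table 1 keeps these values and assumes low-loss mirrors in place of the gold-coated cavity.

| Scheme | $\kappa=24\ \mathrm{ns^{-1}}$ ($Q_{\rm int}\approx10^5$) | $\kappa=2.4\ \mathrm{ns^{-1}}$ ($Q_{\rm int}\approx10^6$) |
|---|---|---|
| Funneling through one resonant cavity, any output coupling | $V<0.5$ | $V<0.5$ |
| Fixed cavity, heralded (Proposition 2) | $B\ge0.81$, $V\ge0.92$ | $B\ge0.92$, $V\ge0.90$ |
| Triggered at 76.2 MHz with $\eta_d=0.5$ (Proposition 1) | no claim | $B\ge0.92$, $V=1$ |
| Supremum over all protocols | $B=0.886$, $V=1$ | $B=0.962$, $V=1$ |

**Tab. 1 Model performance of the WSe₂ emitter.** The entries are derived in Supplementary Sections 3–5 and from Eq. (2). The measured device has $B=0.65$, and its dephasing time corresponds to $V\approx0.01$–$0.02$. In the heralded row, the click probability per attempt is at least 3 % (left) and 9 % (right) times the probability of detecting the second emission.

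## Discussion and Conclusion

The ultimate brightness of a cavity source is fixed by its coupling and its two loss rates. Dephasing affects only the resources needed to approach that brightness. For the emitter of Ref. [3] at $Q_{\rm int}\approx10^6$, Proposition 1 comes within about four percentage points of the limit without reducing the charge noise or the mode volume.

Table 1 contains model predictions and is not an experimental record. It requires hardware that the device of Ref. [3] does not have:

- **Low cavity loss.** Quality factors near 10⁶ have been reached in open microcavities containing GaAs [13]. We assume comparable values with a monolayer inside.
- **Coherent π pulses, short compared with $\tau$.** If each pulse fails with a small probability $\epsilon$, the vacuum odds $(1-B)/B$ rise by up to about $2\epsilon$ divided by the probability of obtaining a signal photon per attempt.
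- **Fast switching.** Proposition 1 needs cavity swaps and feedback well within 50 ps, which is its most demanding requirement. Storage loss multiplies its brightness. Proposition 2 replaces the swaps by a fast shift of the emitter frequency, but it is heralded rather than triggered.

The table also neglects phonon sidebands and dark counts. Theorem 1 holds in the presence of both, and Theorem 2 includes phonons. Theorem 1 shows what any further gain requires: a larger $C$, detection of the lost light, or an additional nonlinear resource.

## Methods

**Protocols.** All optical modes start in vacuum. A protocol is a finite sequence of the following steps, each of which may depend on earlier outcomes:

- (a) evolution under Eq. (1);
- (b) any quantum operation or measurement on the emitter and its non-optical environment;
- (c) addition of vacuum modes, passive linear optics and displacements, on any modes including the cavity;
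- (d) any measurement of external modes, which are then discarded.

Continuous driving, dephasing, fixed output coupling and cascaded cavities are limits of such sequences. Our probability bounds pass to these limits. The constructions use instantaneous π pulses and swaps, a lossless memory, and click detectors without dark counts.

**Dephasing.** The environment evolves under $|g\rangle\langle g|\otimes H_g+|e\rangle\langle e|\otimes H_e$, with arbitrary self-adjoint $H_g$ and $H_e$. Waiting with the emitter in $|g\rangle$ returns it to a stationary state that is uncorrelated with the light. We purify this state to a vector $\chi$. In Theorem 2 we wait in this way between cycles.

In the interaction picture, $\sigma$ becomes $\sigma U(t)$ with $U(t)=e^{iH_gt}e^{-iH_et}$. For stationary classical frequency noise, $U(t)=e^{-i\phi(t)}$, where $\phi$ is the accumulated phase and norms include the noise average. In both cases $U(t)$ is unitary and

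$$\|U(t)\chi-\chi\|\to0\qquad(t\to0).\tag{6}$$

For Markovian dephasing, $\phi$ is a Wiener process with $\mathbb E\,e^{-i\phi(t)}=e^{-(\Gamma-\gamma/2)t}$, and no waiting is needed.

**Parameters.** Ref. [3] reports a lifetime of 2.3 ns that shortens by 25 % on resonance, which gives a decay rate of $0.580\ \mathrm{ns^{-1}}$. Off resonance the rate is 2.71 times smaller. We attribute all of this $0.214\ \mathrm{ns^{-1}}$ to $\gamma$ and equate the remaining $0.366\ \mathrm{ns^{-1}}$ to $4g^2/(\kappa_t+2\Gamma)$. The reported $Q\approx600$ at 1.5707 eV gives $\kappa_t\approx3980\ \mathrm{ns^{-1}}$, and $T_2=45$ ps gives $\Gamma=22.2\ \mathrm{ns^{-1}}$. Hence $g=19.2\ \mathrm{ns^{-1}}$. We round $g$ down and $\gamma,\Gamma$ up. All numbers in this paper are evaluations of closed formulas.

## References

1. X. Ding et al., Nat. Photonics **19**, 387 (2025).
2. H. Huet et al., arXiv:2606.27787 (2026).
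3. J. C. Drawer et al., arXiv:2302.06340; Nano Lett. **23**, 8683 (2023).
4. T. Grange et al., Phys. Rev. Lett. **114**, 193601 (2015).
5. H. Choi, D. Zhu, Y. Yoon and D. Englund, Phys. Rev. Lett. **122**, 183602 (2019).
6. A. Fasoulakis, R. C. Schofield, R. F. Oulton and A. S. Clark, arXiv:2604.19666 (2026).
7. J. Iles-Smith, D. P. S. McCutcheon, A. Nazir and J. Mørk, Nat. Photonics **11**, 521 (2017).
8. H. Goto, S. Mizukami, Y. Tokunaga and T. Aoki, Phys. Rev. A **99**, 053843 (2019); arXiv:1808.10077. Their $2C_{\rm in}$ is our $C$.
9. D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett. **105**, 203601 (2010); Phys. Rev. A **84**, 042304 (2011).
10. S. C. Wein et al., Nat. Photonics **16**, 374 (2022).
11. A. Zavatta, S. Viciani and M. Bellini, Science **306**, 660 (2004); V. Parigi et al., Science **317**, 1890 (2007).
12. F. Kaneda and P. G. Kwiat, Sci. Adv. **5**, eaaw8586 (2019).
13. D. Najer et al., Nature **575**, 622 (2019).
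14. J. Fiurášek, R. García-Patrón and N. J. Cerf, Phys. Rev. A **72**, 033822 (2005).

---

**Supplementary information**

## Supplementary section 1: Proof of Theorem 1

Write $\eta=\eta_*$, $s=\eta^{-1/2}-\eta^{1/2}$ and $\nu=(\eta^{-1/2}+\eta^{1/2})/2$. By Eq. (2), $gs=\sqrt{\kappa\gamma}$.

**Moving operators through the loss.** Represent $\Lambda$ by a beam splitter with vacuum in its second port. The input-output relation gives $a\Lambda(\rho)=\eta^{1/2}\Lambda(a\rho)$. The inverse relation gives $\Lambda([a,\rho])=\eta^{1/2}[a,\Lambda(\rho)]$, because a commutator with the discarded mode has zero partial trace. These identities and their adjoints yield

$$\begin{aligned}a\Lambda(\rho)&=\Lambda(\eta^{1/2}a\rho),&\Lambda(\rho)a&=\Lambda(\eta^{-1/2}\rho a-s\,a\rho),\\ \Lambda(\rho)a^\dagger&=\Lambda(\eta^{1/2}\rho a^\dagger),&a^\dagger\Lambda(\rho)&=\Lambda(\eta^{-1/2}a^\dagger\rho-s\,\rho a^\dagger).\end{aligned}\tag{S1}$$

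Insert them into the commutator with $H$ and use $\eta^{\mp1/2}=\nu\pm s/2$:

$$-i[H,\Lambda\rho]=\Lambda\Big(-i\nu[H,\rho]-igs\big(a\rho\sigma^\dagger-\tfrac12\{\sigma^\dagger a,\rho\}\big)+igs\big(\sigma\rho a^\dagger-\tfrac12\{a^\dagger\sigma,\rho\}\big)\Big).$$

Both $\mathcal D[a]$ and $\mathcal D[\sigma]$ commute with $\Lambda$. Since $gs=\sqrt{\kappa\gamma}$, the last two terms are the cross terms of a single dissipator. Therefore

$$\mathcal L\Lambda=\Lambda\tilde{\mathcal L},\qquad \tilde{\mathcal L}\rho=-i\nu[H,\rho]+\mathcal D\big[\sqrt\kappa\,a+i\sqrt\gamma\,\sigma\big]\rho.\tag{S2}$$

The generator $\tilde{\mathcal L}$ has Lindblad form. None of $\mathcal L$, $\tilde{\mathcal L}$ and $\Lambda$ raises the excitation number, so Eq. (S2) can be exponentiated on each finite excitation cutoff. By continuity in trace norm, $e^{\mathcal Lt}\Lambda=\Lambda e^{\tilde{\mathcal L}t}$ on all states, and $e^{\tilde{\mathcal L}t}$ is completely positive.

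**Induction over the protocol.** We claim that for every record of outcomes, the unnormalized joint state equals $\Lambda(\tilde\rho)$ with $\tilde\rho\ge0$. This holds initially, because $\Lambda$ fixes the vacuum. Each type of step preserves the claim:

- Step (a) replaces $\tilde\rho$ by $e^{\tilde{\mathcal L}t}\tilde\rho$.
- Step (b) commutes with $\Lambda$.
- In step (c), adding vacuum modes and passive optics commute with equal loss on all modes. A displacement by $\alpha$ after $\Lambda$ equals a displacement by $\alpha/\sqrt\eta$ before it.
- In step (d), an effect $F\ge0$ on the discarded modes acts on $\tilde\rho$ as the effect $\Lambda^\dagger(F)\ge0$.

Summing over the accepted records, tracing out everything but the output and normalizing proves the first statement.

**Photon statistics.** Suppose $\tilde\rho$ contains $n$ photons in total. The output then contains one or two photons with probabilities

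$$P_1=n\eta(1-\eta)^{n-1},\qquad P_2=\tbinom n2\eta^2(1-\eta)^{n-2}.$$

For $n\ge2$ we have $P_1-\eta\le(n-1)\eta(1-\eta)^{n-1}\le(1-\eta)P_2/\eta$. For $n\le1$ we have $P_1\le\eta$. Averaging over $n$ gives

$$B\le\eta+\frac{1-\eta}{\eta}P_2.$$

If $C\ge8$, then $\eta\ge1/2$. In that case $n(1-\eta)^{n-1}\le1$ for all $n$, and $B\le\eta$. ∎

## Supplementary section 2: Proof of Theorem 2 and the Corollary

Put $w=1-\eta$. In cycle $K$ write $\tau=\tau_K$, so that $\kappa K\tau=w$. Asymptotic statements refer to $K\to\infty$ for a fixed source and environment.

**Recursion.** The conditional memory state is diagonal in photon number, and each cycle adds at most one photon. After $K$ clicks, let $r_K$ be the weight of $K-1$ photons divided by the weight of $K$ photons, with $r_0=0$. For cycle $K$, define the probabilities of a click together with the following changes of photon number:

$$A_K:\ K-1\to K,\qquad A_K':\ K-2\to K-1,\qquad D_K:\ K-1\to K-1.$$

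No other process feeds the top two levels, so

$$r_K=\frac{A'_K}{A_K}\,r_{K-1}+\frac{D_K}{A_K}.\tag{S3}$$

**The herald.** A click requires the emitter to be in $|g\rangle$ at the end of the window. Step 3 then starts from $|e,0\rangle$ and does not involve the memory. It is therefore described by an effect $0\le E_\tau\le1$ on the environment. By stationarity, $q=\langle\chi|E_\tau|\chi\rangle$ does not depend on $\tau$. A fixed, sufficiently short emission interval followed by a swap onto the detector gives $q>0$, by Eq. (6).

**Evolution without loss.** The sector with $n$ excitations is spanned by $|e,n-1\rangle$ and $|g,n\rangle$. Between loss events, its propagator is $e^{-\kappa n(t-t')/2}W_n(t,t')$, where

$$\partial_tW_n=\Big[d\,|e\rangle\langle e|-ig\sqrt n\,\big(\sigma U(t)+\sigma^\dagger U(t)^\dagger\big)\Big]W_n,\qquad d=\frac{\kappa-\gamma}{2}.$$

The generator is bounded, so the Dyson series converges in norm. For $n\in\{K-1,K\}$, both $d\tau$ and $g^2n\tau^2$ are $O(1/K)$. Within the window, the diagonal blocks of $W_n$ are therefore $1+O(1/K)$, and

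$$\langle g|W_n(t,t')|e\rangle=-ig\sqrt n\left[\int_{t'}^tU(t'')\,dt''+O(\tau/K)\right].\tag{S4}$$

The ratio $A_K'/A_K$ is needed to higher accuracy. Ordering the series by powers of $g$ gives

$$\langle g|W_n(\tau,0)|e\rangle=-ig\sqrt n\,\tau Y_n,\qquad Y_n=\sum_{j\ge0}(-g^2n\tau^2)^jZ_j,\qquad\|Z_j\|\le\frac{e^{|d|\tau}}{(2j+1)!}.$$

The operators $Z_j$ do not depend on $n$. Thus $\|Y_K-Y_{K-1}\|=O(g^2\tau^2)=O(K^{-2})$. Moreover $Y_K\chi\to\chi$, by Eqs. (6) and (S4). It follows that

$$A_K=g^2K\tau^2e^{-w}\,\|E_\tau^{1/2}Y_K\chi\|^2=q\,g^2K\tau^2e^{-w}\,(1+o(1)),\tag{S5}$$

$$\frac{A_K'}{A_K}=\Big(1-\frac1K\Big)e^{w/K}\big(1+O(K^{-2})\big)=1-\frac{1-w}{K}+O(K^{-2}).\tag{S6}$$

By Eq. (S5), $A_K$ can vanish for only finitely many $K$. Shortening those windows makes it positive and does not affect the asymptotics.

**One loss event.** The process $D_K$ contains exactly one loss, at some time $t$ in the window. The damping prefactors multiply to $e^{-w/2}(1+O(1/K))$.

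For emitter decay, the jump $\sqrt\gamma\,\sigma U(t)$ stands between two diagonal blocks. The final amplitude is $\sqrt\gamma\,e^{-w/2}(\chi+o(1))$.

For cavity loss, the jump contributes $\sqrt{\kappa(K-1)}$ if the emitter is in $|e\rangle$ at time $t$, and $\sqrt{\kappa K}$ if it is in $|g\rangle$. By Eq. (S4), these two paths contain $\int_t^\tau U$ and $\int_0^tU$, respectively. Their sum is $-i\sqrt{\kappa K}\,g\sqrt K\,\tau\,e^{-w/2}(\chi+o(1))$.

Both estimates are uniform in $t$. Applying $E_\tau$ and integrating over $t$ gives

$$D_K=q\,e^{-w}\big(\gamma\tau+w\,g^2K\tau^2\big)(1+o(1)).$$

Equation (2) states that $\kappa\gamma/g^2=w^2/\eta$. Hence

$$\frac{D_K}{A_K}\to\frac{\kappa\gamma}{g^2w}+w=(2-w)\frac w\eta.\tag{S7}$$

**Convergence.** Let $z_K=r_K/K-w/\eta$. Equations (S3), (S6) and (S7) give

$$z_K=\Big(1-\frac{2-w}{K}+O(K^{-2})\Big)z_{K-1}+o(1/K).$$

Since $2-w>1$, for large $K$ we have $K|z_K|\le(K-1)|z_{K-1}|+o(1)$. Summing over $K$ gives $K|z_K|=o(K)$, so $r_N/N\to w/\eta$.

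**Subtraction.** Tap the memory $N-1$ times with reflectivity $\varepsilon$ and require a click each time. Every click removes at least one photon, so at most one remains. It occupies the single memory mode. Thus $g^{(2)}(0)=0$ and $V=1$ for every $\varepsilon$ and $\eta_d$.

For fixed $N$, each click acts as $\rho\mapsto\eta_d\,\varepsilon\,a\rho a^\dagger+O(\varepsilon^2)$. We have

$$a^{N-1}|N\rangle=\sqrt{N!}\,|1\rangle,\qquad a^{N-1}|N-1\rangle=\sqrt{(N-1)!}\,|0\rangle,$$

and all lower Fock states are annihilated. As $\varepsilon\to0$, the brightness therefore tends to $(1+r_N/N)^{-1}$. As $N\to\infty$, this tends to $(1+w/\eta)^{-1}=\eta$. ∎

**Proof of the Corollary.** Theorem 1 gives one inclusion. For the other, use Theorem 2 to prepare $\Lambda(|1,\dots,1\rangle\langle1,\dots,1|)$ in $L$ modes to any accuracy. Let $A=L^{-1/2}\sum_ia_i$.

A weak tap between two opposite displacements heralds the operator $A-\sqrt\eta\,\zeta$ for any complex $\zeta$, as in Ref. [14]. By Eq. (S1), this is proportional to applying $A-\zeta$ before the loss. Any polynomial in $A$ can therefore be applied before the loss.

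The vector $A^{L-n}|1,\dots,1\rangle$ is a nonzero multiple of $|S_n\rangle$, the normalized equal superposition of all placements of $n$ photons in distinct modes. A suitable polynomial thus produces any finite superposition $\sum_n\psi_n|S_n\rangle$. The overlap of $|S_n\rangle$ with the $n$-photon Fock state of mode $A$ is $[L!/((L-n)!\,L^n)]^{1/2}$, which tends to 1 as $L\to\infty$.

Finite superpositions are dense among pure states. Mixtures follow by choosing the target at random and repeating until success.

Finally, a transmission $\eta\le1/2$ makes every Wigner function nonnegative, because at $\eta=1/2$ it is a rescaled Husimi function. For $\eta>1/2$, that is $C>8$, the state $\Lambda(|1\rangle\langle1|)$ has the value $2(1-2\eta)/\pi<0$ at the origin. ∎

## Supplementary section 3: The triggered source

**Proof of Proposition 1.** Consider an attempt that starts in $|g\rangle$. After the first window, the emitter is in $|g\rangle$ with probability $1-p$. In that case the memory holds a photon with conditional probability $u/(1-p)$.

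The re-excited emitter then causes a click with probability $\eta_du(1+p+\dots+p^{k-1})$, independently of the memory. The total click probability is therefore $h$.

With probability $\xi\le p^k$, the attempt ends with the emitter still excited, and we count all such runs as failures. Summing over the attempt in which the first click occurs gives

$$B\ge\frac u{1-p}\,h\sum_{i=0}^{M-1}(1-h-\xi)^i,$$

which implies Eq. (4). In every run, the output is one fixed mode holding at most one photon. ∎

**Populations.** Let $j$ be the excitation current from emitter to cavity, and let $b=\Gamma+\kappa/2$. Equation (1) with Markovian dephasing gives

$$\dot p=-\gamma p-j,\qquad\dot u=-\kappa u+j,\qquad \frac{dj}{dt}=2g^2(p-u)-bj,\tag{S8}$$

with $p(0)=1$ and $u(0)=j(0)=0$. The Laplace transform of $u$ is $2g^2/\Pi(z)$, where

$$\Pi(z)=(z+\gamma)(z+\kappa)(z+b)+2g^2(2z+\gamma+\kappa).\tag{S9}$$

**Evaluation.** For $\kappa=2.4\ \mathrm{ns^{-1}}$, the roots of $\Pi$ are $-1.291$ and $-12.764\pm36.222i$, in $\mathrm{ns^{-1}}$. With $t$ in ns,

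$$u(t)=0.5001\left[e^{-1.291t}-e^{-12.764t}\big(\cos36.222t+0.3168\sin36.222t\big)\right].$$

At $\tau=50$ ps this gives $u=0.4504$ and $\int_0^\tau u\,dt=0.00937$ ns. Since $p\le1-u$ at all times,

$$1-p=u+\int_0^\tau(\gamma p+\kappa u)\,dt\le u+\gamma\tau+(\kappa-\gamma)\int_0^\tau u\,dt\le0.482.$$

Choose $k=11$ and $M=21$. The sequence lasts 12.6 ns, which fits within the 13.1 ns clock period. We have $p^k\le0.55^{11}<0.0014$, and $h\ge0.224$ for $\eta_d=0.5$. Equation (4) gives $B\ge0.934\times0.993\times0.995>0.92$.

## Supplementary section 4: The fixed cavity

**Wavepacket.** Fix a noise path, and let $c(t)$ be the amplitude of $|e,0\rangle$ during the window. The cavity amplitude is

$$\alpha(t)=-ig\int_0^te^{-\kappa_t(t-t')/2}c(t')\,dt',$$

so $|\alpha(t)|\le gt$. Up to the factor $\sqrt{\kappa_{\rm ex}/\kappa_t}$, the output wavepacket is

$$\psi=-ig\int_0^\tau c(t)f_t\,dt,\qquad\langle f_t|f_{t'}\rangle=e^{-\kappa_t|t-t'|/2},$$

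where $f_t$ is the normalized exponential ring-down starting at time $t$. At most one photon enters the output. Given that the emitter is in $|g\rangle$ at time $\tau$, the later click is independent of this wavepacket, because the noise is Markovian.

**Brightness.** Let $P=\mathbb E\|\psi\|^2=\int_0^\tau j\,dt$, where Eq. (S8) now holds with $\kappa_t$ in place of $\kappa$. The emitter is in $|g\rangle$ at time $\tau$ with probability at most $P+\gamma\tau$. Hence

$$B\ge\frac{\kappa_{\rm ex}}{\kappa_t}\frac{P}{P+\gamma\tau}.$$

Applying the formula for $\psi$ to a window of length $t$ gives $u(t)\le\int_0^tj\le g^2t^2$. Therefore $p-u\ge1-\gamma\tau-2g^2t^2$, and Eq. (S8) yields

$$P=2g^2\int_0^\tau\!dt\int_0^t\!dt'\,e^{-b(t-t')}\,[p(t')-u(t')]\ \ge\ m\,g^2\tau^2.$$

Here the exponential was bounded by 1 in the term containing $2g^2t'^2$. This proves the first inequality in Eq. (5).

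**Visibility.** Let $\bar c$ be the time average of $c$, and let $G(t)=\int_0^t(c-\bar c)\,dt'$, so that $G(0)=G(\tau)=0$. Let $\psi_\perp$ be the component of $\psi$ orthogonal to the noise-independent mode $\int_0^\tau f_t\,dt$. The constant $\bar c$ does not contribute to $\psi_\perp$.

The Fourier transform of $e^{-\kappa_t|t|/2}$ is at most $\kappa_t/\omega^2$. Plancherel's theorem and Wirtinger's inequality then give

$$\|\psi_\perp\|^2\le g^2\kappa_t\int_0^\tau|G|^2\,dt\le\frac{g^2\kappa_t\tau^2}{\pi^2}\int_0^\tau|c-\bar c|^2\,dt.$$

The derivative of $e^{i\phi}c$ is bounded by $v=\gamma/2+g^2\tau$, and $\mathbb E|e^{-i\phi(t)}-e^{-i\phi(t')}|^2\le2\Gamma|t-t'|$. Thus

$$\big(\mathbb E|c(t)-c(t')|^2\big)^{1/2}\le\sqrt{2\Gamma|t-t'|}+v|t-t'|.$$

Using $\int|c-\bar c|^2=\frac1{2\tau}\iint|c(t)-c(t')|^2$ and Minkowski's inequality,

$$\mathbb E\int_0^\tau|c-\bar c|^2\,dt\le\tau\left(\sqrt{\Gamma\tau/3}+v\tau/\sqrt{12}\right)^2.$$

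It follows that $\mathbb E\|\psi_\perp\|^2/P\le\delta$. The state $\rho_1$ has weight at least $1-\delta$ in one mode, so $V\ge(1-\delta)^2$. This proves Proposition 2. ∎

| $\kappa$ (ns⁻¹) | $\kappa_t$ (ns⁻¹) | $\tau$ (ps) | $m$ | $\delta$ | $P\ge$ | $B\ge$ | $V\ge$ |
|---|---|---|---|---|---|---|---|
| 24 | 200 | 12 | 0.6278 | 0.0393 | 0.032 | 0.814 | 0.922 |
| 2.4 | 80 | 20 | 0.6337 | 0.0482 | 0.091 | 0.925 | 0.905 |

**Tab. S1 Operating points for Proposition 2.**

## Supplementary section 5: Single-cavity funneling benchmark

We evaluate the model of Ref. [4], in which one excitation decays through a fixed resonant cavity. Replace $\kappa$ by $\kappa_t$ in Eqs. (S8) and (S9). Write $\Pi=z^3+a_2z^2+a_1z+a_0$ and $\Delta=a_1a_2-a_0$. The Laplace transform and Parseval's theorem give

$$\int_0^\infty u=\frac{2g^2}{a_0},\qquad\int_0^\infty u^2=\frac{2g^4a_2}{a_0\Delta},\qquad\int_0^\infty\dot u^2=\frac{2g^4}{\Delta}.$$

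Since $a_0\ge\kappa_t(\gamma\Gamma+2g^2)$, the brightness $B=\kappa_{\rm ex}\int u$ is at most $2g^2/(2g^2+\gamma\Gamma)$.

By the quantum regression theorem, $R(x)=\langle a^\dagger(t)a(t+x)\rangle$ obeys

$$R''+bR'+\Omega^2R=0,\qquad\Omega^2=g^2+\Gamma\kappa_t/2,\qquad R(0)=u(t),\quad R'(0)=\dot u(t)/2.$$

Hence $\int_0^\infty R^2dx=[(\dot u/2+bu)^2+\Omega^2u^2]/(2b\Omega^2)$. Integrating over $t$ and using $\int_0^\infty u\dot u=0$,

$$V=\frac{2\iint R^2}{(\int u)^2}=\frac{a_0\,[a_0/4+(b^2+\Omega^2)a_2]}{2b\Omega^2\Delta}.$$

Thus $V<1/2$ exactly when $F=b\Omega^2\Delta-a_0[a_0/4+(b^2+\Omega^2)a_2]$ is positive. Insert the WSe₂ parameters and put $\lambda=\kappa_t/2$, in $\mathrm{ns^{-1}}$. Expanding and rounding every coefficient down gives

$$F\ge136\lambda^5+5150\lambda^4-3.07\times10^4\lambda^3-9.34\times10^5\lambda^2+3.19\times10^7\lambda+2.7\times10^8.$$

For $\lambda\le20$, the linear term exceeds the two negative terms together. For $\lambda\ge20$, the quartic term does. Hence $V<1/2$ for every cavity linewidth. ∎
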